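# Exact collapse threshold and existence domain of nonlinearity-managed vector solitons in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional vector Gross–Pitaevskii equation, averaged over a strong and rapid modulation of the inter-species interaction, is analysed without a variational ansatz. It has been argued that the nonlinear quantum pressure in this system always excludes collapse. We find the exact criterion: collapsing solutions with given atom numbers exist if and only if one species, taken alone, is at or above its Townes number. The inter-species coupling and the management strength do not enter. Ground-state vector solitons exist if and only if neither species exceeds its Townes number and the unmanaged mixture has states of negative energy. The set of these solitons is orbitally stable. In particular, the upper limit on the population imbalance found with Gaussian trial functions for self-repulsive species does not exist.

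## I. Introduction

Periodic modulation of the scattering length, known as nonlinearity management (NM), has been proposed as a way to hold two-dimensional solitons against collapse, in scalar [2] and in vector [3] systems. For strong and rapid modulation, averaging leads to a quasilinear Schrödinger equation [4]. In the scalar case Kevrekidis, Pelinovsky and Stefanov [5] proved that its energy controls the gradient of the field at every atom number. Existence and stability of ground states for related scalar quasilinear equations were established in [6].

Abdullaev, Yuldashev and Ögren derived the averaged system for a mixture in which only the inter-species coupling is modulated, in one [7] and then in two dimensions [1]. In Ref. [1] the averaged energy is stated to be bounded below at any fixed atom number, and blow-up is concluded to be absent. The solitons are described by a Gaussian ansatz and by simulations.

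That boundedness statement does not hold in general. The interpolation inequality used for it has two sides that scale as $L^{-2}$ and $L^{-3}$ with the width $L$. Moreover, Ref. [1] itself observes, in its Gaussian analysis, that a species left alone is unprotected. The scalar proof [5] does not carry over, because the vector pressure vanishes wherever either density does.

Here we determine exactly when the pressure arrests collapse and when it supports a ground state. There are three ingredients.

- A new inequality bounds the inter-species attraction by the pressure alone.
- Collapsing solutions are constructed by adapting the methods of Merle [8] and Bourgain and Wang [9] to a quasilinear system.
- Solitons are obtained by concentration-compactness [10]. The pressure favours separated components, so the usual rearrangement argument is unavailable. We use the attraction between exponential tails instead, an idea employed for fermionic systems in [11].

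Section II presents the model, the two theorems and the local theory. Section III proves the collapse criterion, and Sec. IV treats the solitons. Section V applies the results to the parameters of Ref. [1], and Sec. VI concludes.

## II. Model

### A. Averaged equations

We use the units of Ref. [1]. The intra-species couplings $g_{11},g_{22}$ are constant, and the inter-species coupling is $\gamma_0+\gamma_1\cos\omega t$. Negative couplings are attractive. With $\sigma^2=\gamma_1^2/(2\omega^2)$ and $\sigma>0$, the averaged system for $\Psi=(u,v)$ is

$$
\begin{aligned}
iu_t+\tfrac12\nabla^2u+\sigma^2\Big[\nabla\!\cdot\!\big(|v|^2\nabla|u|^2\big)-\tfrac12\big|\nabla|v|^2\big|^2\Big]u&=(g_{11}|u|^2+\gamma_0|v|^2)u,\\
iv_t+\tfrac12\nabla^2v+\sigma^2\Big[\nabla\!\cdot\!\big(|u|^2\nabla|v|^2\big)-\tfrac12\big|\nabla|u|^2\big|^2\Big]v&=(g_{22}|v|^2+\gamma_0|u|^2)v .
\end{aligned}\tag{1}
$$

Integrals are over $\mathbb R^2$, and $\|\cdot\|$ is the $L^2$ norm. The atom numbers are $N_1=\|u\|^2$ and $N_2=\|v\|^2$. We write $\mathbf N=(N_1,N_2)$ and $N=N_1+N_2$. With $a=|u|$ and $b=|v|$, the Hamiltonian is

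$$
\bar H=H_0+\sigma^2W,\qquad H_0=E_1(u)+E_2(v)+\gamma_0P,\tag{2}
$$

$$
E_i(f)=\tfrac12\int\big(|\nabla f|^2+g_{ii}|f|^4\big),\qquad P=\int a^2b^2,\qquad W=2\int a^2b^2\big(|\nabla a|^2+|\nabla b|^2\big).
$$

Here $H_0$ is the energy of the unmanaged mixture. The dilation $\Psi_\lambda=\lambda\Psi(\lambda\,\cdot)$ preserves $\mathbf N$ and gives

$$
\bar H(\Psi_\lambda)=\lambda^2H_0(\Psi)+\lambda^6\sigma^2W(\Psi).\tag{3}
$$

### B. Collapse criterion and existence domain

Let $R$ be the Townes profile, the positive radial decaying solution of $\nabla^2R-R+R^3=0$, and let $N_T=\|R\|^2/2\simeq5.850$. The sharp Gagliardo–Nirenberg inequality [12] is

$$
N_T\int|f|^4\le\|f\|^2\|\nabla f\|^2 .\tag{4}
$$

Equality holds only for multiples of translated and dilated copies of $R$. Define

$$
\theta_i=\frac{\max(0,-g_{ii})\,N_i}{N_T},\qquad \theta=\max(\theta_1,\theta_2).
$$

Then

$$
E_i(f)\ge\tfrac12(1-\theta_i)\|\nabla f\|^2\qquad\text{for }\|f\|^2\le N_i .\tag{5}
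$$

If $\theta_i\le1$, a nonzero such $f$ has $E_i(f)=0$ only when it is a Townes soliton with $\|f\|^2=N_i$.

By a *solution* we mean an $H^5$ solution of (1), as constructed in Sec. II C. It *collapses* if $\|\nabla\Psi(t)\|\to\infty$ in finite time. A *ground state* is a minimizer of $\bar H$ at fixed $\mathbf N$. In both theorems $g_{11},g_{22},\gamma_0$ are arbitrary real numbers and $N_1,N_2>0$.

**Theorem 1.** *A collapsing solution with atom numbers $\mathbf N$ exists if and only if $\theta\ge1$. More precisely:*

*(a) $\bar H$ is bounded below at fixed $\mathbf N$ if and only if $\theta\le1$. In that case*

$$
\bar H\ge\frac{1-\theta}{2}\|\nabla\Psi\|^2-\frac{(|\gamma_0|N)^{3/2}}{7\sigma}.\tag{6}
$$

*(b) If $\theta<1$, or if $\theta=1$ and $\bar H<0$, then $\|\nabla\Psi(t)\|$ is bounded uniformly in time.*

*(c) If $\theta\ge1$, there is a solution on an interval $[-\tau_0,0)$ with atom numbers $\mathbf N$ and $\|\nabla\Psi(t)\|\sim C/|t|$ as $t\to0$.*

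**Theorem 2.** *A ground state exists if and only if*

$$
\theta\le1\quad\text{and}\quad H_0<0\ \text{for some field with atom numbers }\mathbf N.\tag{7}
$$

*When (7) holds, the set $\mathcal G$ of ground states is compact in $H^1$ up to translations, and it is orbitally stable. That is, for each $\epsilon>0$ there is $\delta>0$ such that a solution with*

$$
\operatorname{dist}_{H^1}(\Psi(0),\mathcal G)<\delta,\qquad \bar H(\Psi(0))<\bar H|_{\mathcal G}+\delta
$$

*stays within $H^1$ distance $\epsilon$ of $\mathcal G$. If $H_0\ge0$ for all fields with atom numbers $\mathbf N$, there is no stationary solution with these atom numbers.*

As in Refs. [5,6], the bounds and the stability hold for as long as the solution exists. We do not prove that higher derivatives stay finite. The perturbations in Theorem 2 need not be radial and may change the atom numbers.

### C. Local solutions

Identify $\mathbb C^2$ with $\mathbb R^4$, and let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product. Then

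$$
\bar H=\int\Big[\tfrac12\sum_l h(\Psi)\partial_l\Psi\cdot\partial_l\Psi+F(\Psi)\Big],
$$

where $F$ is quartic and $h\ge1$ is a symmetric matrix with polynomial entries. Equation (1) reads $\Psi_t=J\bar H'(\Psi)$, with the skew operator $J=-i/2$. The Hessian $\mathcal L=\bar H''(\Psi)$ is symmetric, has principal part $-h\nabla^2$, and satisfies

$$
\langle\mathcal Lw,w\rangle\ge\tfrac12\|\nabla w\|^2-C(\|\Psi\|_{H^3})\|w\|^2 .\tag{8}
$$

**Lemma 1.** *For $\Psi_0\in H^5$, Eq. (1) has a unique solution in $L^\infty_tH^5\cap C_tH^4$ on a time interval depending only on $\|\Psi_0\|_{H^5}$. It conserves $\mathbf N$ and $\bar H$.*

*Proof.* Let $\Pi$ project on wave numbers $|k|\le K$. Consider the ordinary differential equation $\Psi_t=\Pi J\bar H'(\Psi)$ with $\Psi(0)=\Pi\Psi_0$. The function $w=\Psi_{tt}=\Pi J\mathcal L\Psi_t$ obeys $w_t=\Pi J(\mathcal Lw+G)$, where $G=\bar H'''(\Psi)[\Psi_t,\Psi_t]$. Since $\Pi J$ is skew,

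$$
\frac{d}{dt}\langle\mathcal Lw,w\rangle=\langle\mathcal L_tw,w\rangle+2\langle\mathcal Lw,\Pi JG\rangle .\tag{9}
$$

The norms $\|\Psi_t\|_{H^3}$, $\|w\|_{H^1}$ and $\|G\|_{H^1}$ are bounded in terms of $\|\Psi\|_{H^5}$. Hence so are the time derivatives of $\langle\mathcal Lw,w\rangle$ and $\|\Psi\|_{H^4}^2$.

For the converse bound, differentiate the formula for $\Psi_t$ three times in space and pair it with the same derivative of $J\nabla^2\Psi$. Differentiate the formula for $w$ once and pair it with the same derivative of $J\nabla^2\Psi_t$. Since $h\ge1$,

$$
\|\Psi\|_{H^5}\le C\|\Psi_t\|_{H^3}+C_4,\qquad \|\Psi_t\|_{H^3}\le C\|w\|_{H^1}+C_4,\qquad\|w\|\le C_4 ,
$$

where $C_4$ depends only on $\|\Psi\|_{H^4}$. By (8), $\|\Psi\|_{H^5}$ is therefore controlled by $\langle\mathcal Lw,w\rangle$ and $\|\Psi\|_{H^4}$. A continuity argument gives an $H^5$ bound on an interval independent of $K$. Local compactness gives a solution as $K\to\infty$, and the conservation laws follow by differentiation.

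The difference $\eta$ of two solutions obeys $\eta_t=J\tilde{\mathcal L}\eta$, where $\tilde{\mathcal L}$ is the mean of the Hessian over the segment joining them. The quantity $Y=\langle\tilde{\mathcal L}\eta,\eta\rangle+C\|\eta\|^2$ is equivalent to $\|\eta\|^2_{H^1}$ and satisfies $|Y_t|\le CY$. This proves uniqueness. ∎

## III. Suppression and onset of collapse

### A. The pressure controls the inter-species attraction

Put $m_-=\min(a,b)$, $m_+=\max(a,b)$, and

$$
\phi=m_-^2m_+,\qquad I=\int\phi^{2/3}.
$$

Since $\phi^{2/3}\le ab$, we have $I\le N/2$.

**Lemma 2.** *For $\Psi\in H^1$ and $c_0=10/(9\pi)$,*

$$
\int\phi^{8/3}\le c_0WI,\qquad P\le(NI)^{1/2}(c_0W)^{1/3}.\tag{10}
$$

*Proof.* Almost everywhere,

$$
|\nabla\phi|\le m_-m_+\big(2|\nabla m_-|+|\nabla m_+|\big)\le\sqrt5\,ab\,\big(|\nabla a|^2+|\nabla b|^2\big)^{1/2}.
$$

Hence $\|\nabla\phi\|^2\le\frac52W$. Apply the Sobolev inequality $4\pi\|f\|^2\le(\int|\nabla f|)^2$ to $f=\phi^{4/3}$ and use Cauchy–Schwarz. This gives

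$$
\int\phi^{8/3}\le\frac{4}{9\pi}\,I\,\|\nabla\phi\|^2\le c_0WI .
$$

By Hölder's inequality, $\|\phi\|^2\le(\int\phi^{8/3})^{2/3}I^{1/3}\le(c_0W)^{2/3}I$. Finally, $P=\int m_+\phi\le N^{1/2}\|\phi\|$. ∎

No kinetic energy appears in (10). With $I\le N/2$, minimization over $W\ge0$ gives

$$
\gamma_0P+\sigma^2W\ge-\frac{2}{3\sqrt3}\,\frac{c_0^{1/2}}{2^{3/4}}\,\frac{(|\gamma_0|N)^{3/2}}{\sigma}.
$$

The numerical factor is $0.136\ldots<1/7$. Together with (5), this proves (6) and Theorem 1(b) for $\theta<1$.

If $\theta_1>1$, choose a smooth $u$ supported in the unit disc, with $\|u\|^2=N_1$ and $E_1(u)<0$. Choose $v$ supported outside this disc. For $\lambda\ge1$ the supports of $u_\lambda$ and $v$ are disjoint, so

$$
\bar H(u_\lambda,v)=\lambda^2E_1(u)+E_2(v)\to-\infty .
$$

The case $\theta_2>1$ is the same. Theorem 1(a) follows.

### B. The borderline case

**Lemma 3.** *Let $\theta\le1$ and $\epsilon>0$. The fields with $\|u\|^2\le N_1$, $\|v\|^2\le N_2$ and $\bar H\le-\epsilon$ form a bounded set in $H^1$, on which $W$ is bounded.*

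*Proof.* By (5) and (10), the quantities $W$, $P$, $E_1$ and $E_2$ are bounded on this set. Suppose that $\|\nabla u_n\|\to\infty$ along a sequence in it. Then $\theta_1=1$ and $\int a_n^4\to\infty$, so $\|\nabla a_n\|\to\infty$ by (4).

For every $\Lambda>1$ we have $a^4\le\Lambda^2a^2+(1-1/\Lambda)^{-4}(a-1)_+^4$. Applying (4) to $(a_n-1)_+$ gives

$$
2E_1(u_n)\ge\|\nabla a_n\|^2\left[1-\frac{\|(a_n-1)_+\|^2}{(1-1/\Lambda)^4N_1}\right]-C_\Lambda .
$$

The left side is bounded and $\Lambda$ is arbitrary, so $\|(a_n-1)_+\|^2\to N_1$. Since $a^2\ge(a-1)_+^2+\min(a,1)^2$, it follows that $\|\min(a_n,1)\|\to0$. In particular, the area of $\{a_n>1\}$ tends to zero. Splitting $I$ over this set and its complement,

$$
I_n\le|\{a_n>1\}|^{3/4}\Big(\int\phi_n^{8/3}\Big)^{1/4}+\|\min(a_n,1)\|\,\|b_n\|\to0 .
$$

Then $P_n\to0$ by (10), so $\liminf\bar H\ge0$, a contradiction. The same argument applies to $v$. ∎

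This completes Theorem 1(b). At the threshold, negative energy prevents collapse, the reverse of the virial criterion for the unmanaged system.

### C. Collapsing solutions

We now prove Theorem 1(c), assuming without loss of generality that $\theta_1\ge1$. The idea is to let $u$ collapse at a point that $v$ has vacated. Since dispersion immediately makes the components overlap, the difficulty is to control the second-order coupling between them.

*Approximate solution.* For $t<0$ put $\tau=-t$ and

$$
S(t,\mathbf x)=\frac{R(\mathbf x/\tau)}{\sqrt{2|g_{11}|}\;\tau}\exp\!\Big[\frac{i(|\mathbf x|^2-1)}{2t}\Big].
$$

This is the pseudo-conformal image of the Townes soliton. It solves

$$
iz_t+\tfrac12\nabla^2z=g_{ii}|z|^2z\tag{11}
$$

for $i=1$, and $\|S\|^2=N_T/|g_{11}|$.

Fix disjoint closed discs $D_1,D_2$ in $|\mathbf x|\ge1$. Choose smooth $z_i^0$ supported in $D_i$, with

$$
\|z_1^0\|^2=N_1-N_T/|g_{11}|,\qquad\|z_2^0\|^2=N_2 .
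$$

Equation (11) with data $z_i^0$ determines all time derivatives at $t=0$, and they are supported in $D_i$. Borel's lemma provides smooth functions $z_i(t,\mathbf x)$, supported in $D_i$, with these derivatives. Set

$$
\Phi=(\Phi_1,\Phi_2)=(S+z_1,\ z_2).
$$

We call a quantity *flat* if it is $O(\tau^q)$ for every $q$. On the discs, $S$ and all its derivatives are flat. Hence the residual $\mathcal R=J\bar H'(\Phi)-\Phi_t$ is flat in every Sobolev norm, as are its time derivatives.

Every term of the linearization that contains both $\Phi_1$ and $\Phi_2$, or both $S$ and $z_1$, has flat coefficients. This includes all the second-order terms produced by the pressure. Therefore

$$
J\bar H''(\Phi)=\tfrac i2\nabla^2+\mathcal B+(\text{a second-order operator with flat coefficients}),\tag{12}
$$

where $\mathcal B$ contains no derivatives:

$$
\begin{aligned}
i(\mathcal B\eta)_1&=g_{11}\big(2|S|^2\eta_1+S^2\bar\eta_1\big)+\mathcal Z_1\eta_1,\\
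i(\mathcal B\eta)_2&=\Big(\gamma_0|\Phi_1|^2+\tfrac{\sigma^2}{2}\big|\nabla|\Phi_1|^2\big|^2\Big)\eta_2+\mathcal Z_2\eta_2 .
\end{aligned}
$$

The $\mathcal Z_i$ are real-linear multiplication operators, built from $z_1$ and $z_2$. They are bounded uniformly in $t$ and supported in $D_1\cup D_2$.

*Linear estimate.* We claim that if $\eta_t=\frac i2\nabla^2\eta+\mathcal B\eta+f$ and $\eta(t_*)=0$, with $-1\le t\le t_*<0$, then

$$
\|\eta(t)\|\le C\int_t^{t_*}|t'|^{-3}\|f(t')\|\,dt',\tag{13}
$$

with $C$ independent of $t_*$. For $\eta_2$ this follows from Gronwall's lemma, because the singular potential is real and does not change the norm.

For $\eta_1$ we use Weinstein's theorem [13], in the form recalled in Sec. 2 of [14]. The flow linearized at the Townes soliton splits as $U_1(s)+U_2(s)$, acting on the finite-dimensional space of secular modes and on its symplectic complement. The two parts satisfy

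$$
\|U_1(s)f\|\le C(1+|s|^3)\int e^{-c|\mathbf x|}|f|,\qquad \|U_2(s)f\|_{H^1}\le C\|f\|_{H^1}.
$$

The flow is symplectic, so $U_2(s)^*=i^{-1}U_2(-s)\,i$. Thus $U_2$ is also uniformly bounded on $H^{-1}$ and, by interpolation, on $L^2$.

The pseudo-conformal map is an $L^2$ isometry with $s=1/\tau$, and at time $t'$ it sends the discs into $|\mathbf x|\ge1/|t'|$. So the propagator $\mathcal U$ of (11) linearized at $S$ obeys

$$
\|\mathcal U(t,t')\|\le C|t'|^{-3},\qquad\|\mathcal U(t,t')\,i\mathcal Z_1(t')\|\le C\qquad(t\le t'<0).
$$

Duhamel's formula and Gronwall's lemma now give (13).

*Nonlinear estimate.* Take $t_n\uparrow0$, and let $\Pi$ project on $|k|\le K_n=e^{1/|t_n|}$. Solve, backwards in time,

$$
\eta_t=\Pi\big\{J[\bar H'(\Phi+\eta)-\bar H'(\Phi)]+\mathcal R\big\}\equiv\Pi\big\{\tfrac i2\nabla^2\eta+\mathcal B\eta+\mathcal N\big\},\qquad\eta(t_n)=0 .\tag{14}
$$

We show that, for a large fixed $p$ and some $\tau_0>0$ independent of $n$,

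$$
\|\eta(t)\|_{H^5}\le\tau^p\qquad\text{on }[-\tau_0,t_n].\tag{15}
$$

Assume (15) on a subinterval ending at $t_n$. Below, $A$ is an exponent independent of $p$ and $n$, which may increase from line to line. Multiplicative constants are absorbed by increasing $A$ by one and reducing $\tau_0$. The finitely many derivatives of $\Phi$ and $\mathcal B$ that we need are bounded by $\tau^{-A}$.

By (12), each term of $\mathcal N$ is flat or at least quadratic in $\eta$, and carries at most two derivatives on $\eta$. Since $H^3$ is an algebra and multiplies $H^1$,

$$
\|\mathcal N\|_{H^3}\le\tau^{2p-A},\qquad\|\eta_t\|_{H^3}\le\tau^{p-A},\qquad\|\mathcal N_t\|_{H^1}\le\tau^{2p-A}.
$$

The term $(1-\Pi)\mathcal B\eta$ is flat in $L^2$, because $K_n\ge e^{1/\tau}$. So (13) gives $\|\eta\|\le\tau^{2p-A}$. Interpolating with (15) and using (14),

$$
\|\eta\|_{H^4}+\|\eta_t\|_{H^2}\le\tau^{6p/5-A}.\tag{16}
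$$

It remains to recover the fifth derivative. Let $w=\eta_{tt}$. Differentiating (14) once in time and using (16),

$$
\big\|w+\tfrac14\nabla^4\eta\big\|_{H^1}\le\tau^{6p/5-A},\qquad \|w\|\le\tau^{6p/5-A},\qquad\|w\|_{H^1}\le\tau^{p-A}.\tag{17}
$$

A second differentiation gives $w_t=\Pi J(\mathcal Lw+G)$, with $\mathcal L=\bar H''(\Phi+\eta)$ and

$$
JG=2\mathcal B_t\eta_t+\mathcal B_{tt}\eta+\cdots .
$$

The omitted terms are flat, or at least quadratic in $(\eta,\eta_t)$ with at most two spatial derivatives on these factors. Hence $\|G\|_{H^1}\le\tau^{6p/5-A}$.

By (12), $\mathcal L=-\nabla^2+J^{-1}\mathcal B+\mathcal L_1$, where $\mathcal L_1$ and $\partial_t\mathcal L_1$ have norm at most $\tau^{p-A}$ as maps from $H^1$ to $H^{-1}$. Identity (9) applies again, and (17) gives

$$
\Big|\frac{d}{dt}\langle\mathcal Lw,w\rangle\Big|\le\tau^{-A}\|w\|^2+\tau^{p-A}\|w\|_{H^1}^2+\tau^{-A}\|w\|_{H^1}\|G\|_{H^1}\le\tau^{11p/5-A}.
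$$

The same bound holds for $|\langle\mathcal Lw,w\rangle-\|\nabla w\|^2|$, and $w(t_n)$ is flat. Integrating from $t_n$ gives $\|\nabla w\|^2\le\tau^{11p/5-A}$. By (16) and (17),

$$
\|\eta\|_{H^5}\le\tau^{11p/10-A}\le\tfrac12\tau^p
$$

for $p\ge10(A+1)$ and $\tau_0\le1/2$. Continuity now yields (15) on the whole interval.

The bounds on $\eta$ and $\eta_t$ are uniform in $n$. A subsequence therefore converges locally to a function $\eta$ obeying (15) on $[-\tau_0,0)$, and $\Psi=\Phi+\eta$ solves (1). Its atom numbers are conserved and tend to $\mathbf N$ as $t\to0$, so they equal $\mathbf N$. Finally, $\|\nabla\Psi\|\sim\|\nabla S\|\sim C/\tau$. Theorem 1 is proved. ∎

## IV. Variational approach

### A. Ground-state energy

By Theorem 1(a) there are no ground states for $\theta>1$, so we assume $\theta\le1$. For $\mathbf M\le\mathbf N$ (componentwise), let

$$
e(\mathbf M)=\inf\{\bar H(\Psi):\ \|u\|^2\le M_1,\ \|v\|^2\le M_2\}.
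$$

Cutting fields off at large radius and placing them far apart shows that

$$
e(\mathbf M+\mathbf M')\le e(\mathbf M)+e(\mathbf M').\tag{18}
$$

Missing atoms can be added in distant wide clouds at arbitrarily small cost. Thus $e(\mathbf M)$ is also the infimum at atom numbers exactly $\mathbf M$, and $e\le0$. By (5), $e(\mathbf M)=0$ if $M_1$ or $M_2$ vanishes. By (3) with small $\lambda$, $e(\mathbf N)<0$ exactly when $H_0$ takes a negative value.

Suppose instead that $H_0\ge0$ at atom numbers $\mathbf N$. A ground state would have $\bar H=0$. A stationary solution would satisfy the Pohozaev identity $H_0+3\sigma^2W=0$ associated with (3). In both cases $H_0=W=0$. Then $P=0$ by (10), so $E_1=E_2=0$ and both components are Townes solitons. These vanish nowhere, contradicting $P=0$. This proves the nonexistence statements of Theorem 2.

### B. Regularity and tails

**Lemma 4.** *Let $\Psi$ attain $e(\mathbf M)<0$. Then its atom numbers equal $\mathbf M$, and $(a,b)$ is a smooth positive minimizer. There is $k_1>0$ such that, for every $\epsilon>0$,*

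$$
c_\epsilon e^{-(k_1+\epsilon)|\mathbf x|}\le a\le C_\epsilon e^{-(k_1-\epsilon)|\mathbf x|},\qquad|\nabla a|\le Ca .\tag{19}
$$

*The same holds for $b$ with some $k_2>0$.*

*Proof.* Passing to moduli does not raise $\bar H$, and neither component is zero because $\bar H<0$. For real fields the energy density is

$$
\tfrac12(1+4\sigma^2a^2b^2)\big(|\nabla a|^2+|\nabla b|^2\big)+F(a,b).
$$

*Boundedness.* For $l\ge1$ let $\Omega_l=\{a>l\}$. Comparison with $(\min(a,l),b)$ and the embedding $H^1\subset L^8$ give

$$
\int_{\Omega_l}|\nabla a|^2\le C\int_{\Omega_l}(a^4+b^4)\le C|\Omega_l|^{1/2}.
$$

The Sobolev inequality used in Lemma 2 then gives $(l'-l)^2|\Omega_{l'}|\le C|\Omega_l|^{3/2}$ for $l'>l$. By Stampacchia's iteration $a$ is bounded, and likewise $b$.

*Smoothness.* Take concentric discs $B_r\subset B_{2r}$ with $r$ small. Replace $(a,b)$ in $B_r$ by its mean over the annulus, interpolating with a cutoff. Restore the atom numbers by factors $1+O(r^2)$. Minimality and Poincaré's inequality give

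$$
\int_{B_r}|\nabla(a,b)|^2\le C\int_{B_{2r}\setminus B_r}|\nabla(a,b)|^2+Cr^2,
$$

uniformly in the centre. Hole filling and Morrey's lemma give uniform Hölder continuity. A Hölder continuous weak solution of a diagonal elliptic system with smooth coefficients and quadratic growth in the gradient is smooth, with interior gradient bounds [15]. Thus $a,b$ are smooth, have bounded gradients, and tend to zero at infinity.

*Tails.* The Euler–Lagrange equation for $a$ is

$$
\nabla^2a=Va,\qquad V=\frac{2(\mu_1+q)}{1+4\sigma^2a^2b^2},
$$

$$
q=g_{11}a^2+\gamma_0b^2+2\sigma^2b^2\big(|\nabla b|^2-|\nabla a|^2\big)-4\sigma^2ab\,\nabla a\cdot\nabla b .
$$

The multiplier $\mu_1$ vanishes if $\|a\|^2<M_1$. Since $V$ is bounded, $a>0$. Also $|q|\le C(a^2+b^2)$, so $q$ is integrable and tends to zero.

Suppose $\mu_1\le0$. Then $\ell=\ln a$ satisfies $\nabla^2\ell+|\nabla\ell|^2\le2|q|$. Testing with $\chi^2$, where $0\le\chi\le1$ is a cutoff, gives

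$$
\int\chi^2|\nabla\ell|^2\le4\int|q|+4\|\nabla\chi\|^2 .
$$

In two dimensions $\|\nabla\chi\|$ is invariant under $\chi\to\chi(\cdot/r)$, so $\nabla\ell\in L^2$. The mean of $\ell$ over a circle of large radius $r$ is then at least $-C\sqrt{\ln r}$. By Jensen's inequality the mean of $a^2$ is at least $c/r$, which contradicts $a\in L^2$.

Hence $\mu_1>0$ and $\|a\|^2=M_1$. Since $V\to k_1^2\equiv2\mu_1$ at infinity, comparison with exponentials gives the two-sided bound in (19). Harnack's inequality and the interior gradient estimate give $|\nabla a|\le Ca$. The argument for $b$ is identical. ∎

### C. Binding of two solitons

**Lemma 5.** *If $e(\mathbf M)$ and $e(\mathbf M')$ are negative and attained, then (18) is strict.*

*Proof.* Let $(a,b)$ and $(a',b')$ be positive minimizers, the second translated by a large distance $d$ along the $x$ axis. After relabelling, $k_1$ is the smallest of the four decay rates. The trial field

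$$
\Big(\sqrt{a^2+a'^2},\ \sqrt{b^2+b'^2}\Big)
$$

has atom numbers $\mathbf M+\mathbf M'$.

The quartic terms and $W$ are polynomials in the densities and their gradients. By (19), their cross terms are at most

$$
C\int(a^2+b^2)(a'^2+b'^2)\le C_\epsilon e^{-2(k_1-2\epsilon)d}.\tag{20}
$$

The kinetic energy decreases in both components. For the first, with $\alpha=\arctan(a'/a)$,

$$
\big|\nabla\sqrt{a^2+a'^2}\big|^2=|\nabla a|^2+|\nabla a'|^2-(a^2+a'^2)|\nabla\alpha|^2 .
$$

On the strip $0\le x\le d$, $|y|\le1$, the lower bounds in (19) give

$$
a^2+a'^2\ge c_\epsilon e^{-2\kappa d},\qquad \frac1\kappa=\frac1{k_1+\epsilon}+\frac1{k_1'+\epsilon}.
$$

Along each horizontal line in the strip, $\alpha$ changes by at least $\pi/4$ when $d$ is large. By Cauchy–Schwarz the kinetic energy is lowered by at least $c_\epsilon d^{-1}e^{-2\kappa d}$. For small $\epsilon$ we have $\kappa<k_1-2\epsilon$, so this gain exceeds (20) for large $d$. ∎

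### D. Existence and stability

Let $e(\mathbf N)<0$, and let $\Psi_n$ be a minimizing sequence. By Lemma 3 it is bounded in $H^1$, and it does not tend to zero in $L^4$ because $e(\mathbf N)<0$. Lions' lemma [10] gives, after translations and along a subsequence, a weak limit $\Psi\ne0$. Let $\mathbf M\le\mathbf N$ be its atom numbers.

*Splitting.* Choose $r_n\to\infty$ so slowly that $\Psi_n-\Psi\to0$ in $L^2(|\mathbf x|<3r_n)$. Take cutoffs $\chi_n,\tilde\chi_n$ with values in $[0,1]$, disjoint supports and gradients $O(1/r_n)$. They equal one on $|\mathbf x|<r_n$ and on $|\mathbf x|>3r_n$, respectively.

The cutoffs raise the gradient terms of $\bar H$ by at most

$$
Cr_n^{-1}\int(1+|\Psi_n|^4)\big(|\Psi_n||\nabla\Psi_n|+|\Psi_n|^2\big)\to0 .
$$

The quartic terms on the annulus also tend to zero. Hence

$$
\bar H(\Psi_n)\ge\bar H(\chi_n\Psi_n)+\bar H(\tilde\chi_n\Psi_n)-o(1).
$$

The inner part converges to $\Psi$ in $L^2\cap L^4$, and the kinetic energy and $W$ are weakly lower semicontinuous. The atom numbers of the outer part can be brought below $\mathbf N-\mathbf M$ by shrinking its amplitudes. This does not raise the gradient terms and changes the quartic ones by $o(1)$. Therefore $e(\mathbf N)\ge\bar H(\Psi)+e(\mathbf N-\mathbf M)$, and (18) gives

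$$
\bar H(\Psi)=e(\mathbf M),\qquad e(\mathbf N)=e(\mathbf M)+e(\mathbf N-\mathbf M).\tag{21}
$$

*The limit has negative energy.* If $e(\mathbf M)=0$, then (3) gives $H_0(\Psi)\ge0$. It follows that $W=P=0$ and $E_1=E_2=0$. A nonzero component of $\Psi$ is then a Townes soliton containing all the atoms of its species. So $e(\mathbf N-\mathbf M)=0$, and (21) contradicts $e(\mathbf N)<0$.

*No atoms are lost.* Suppose $e(\mathbf N-\mathbf M)<0$. Repeating the argument for $\mathbf N-\mathbf M$ gives a second minimizer, with atom numbers $\mathbf M'$ and negative energy. By (21), Lemma 5 and (18),

$$
\begin{aligned}
e(\mathbf N)&=e(\mathbf M)+e(\mathbf M')+e(\mathbf N-\mathbf M-\mathbf M')\\
&>e(\mathbf M+\mathbf M')+e(\mathbf N-\mathbf M-\mathbf M')\ge e(\mathbf N),
\end{aligned}
$$

which is impossible. Thus $\Psi$ attains $e(\mathbf N)$, and $\mathbf M=\mathbf N$ by Lemma 4.

It follows that $\Psi_n\to\Psi$ in $L^2\cap L^4$. The sum of the kinetic energy and $\sigma^2W$ then converges. Both terms are lower semicontinuous, so each converges, and $\Psi_n\to\Psi$ in $H^1$. This proves existence and compactness.

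*Stability.* We use the argument of Cazenave and Lions [16]. If stability failed, there would be solutions with $\delta_n\to0$ that reach a fixed distance $\epsilon$ from $\mathcal G$ at times $t_n$. The fields $\Psi_n(t_n)$ are bounded in $H^1$. By the conservation laws, their atom numbers tend to $\mathbf N$ and their energies are at most $e(\mathbf N)+o(1)$. Shrinking the amplitudes by factors tending to one produces a minimizing sequence. It approaches $\mathcal G$, a contradiction. Theorem 2 is proved. ∎

## V. Explicit existence domains

Condition (7) does not contain $\sigma$. Since $e$ is nonincreasing, adding atoms of either species never destroys the ground state as long as $\theta\le1$.

Two explicit tests bracket the second condition in (7). They are known from trapped attractive mixtures [17], for which the exact boundary between them was recently studied in [18]. By (4) and $P\le\|u\|_4^2\|v\|_4^2$, a negative value of $H_0$ with $\theta\le1$ requires

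$$
\gamma_0<0,\qquad\gamma_0^2N_1N_2>(N_T+g_{11}N_1)(N_T+g_{22}N_2).\tag{22}
$$

Taking both components proportional to $R$ shows that it is sufficient to have

$$
N_TN+g_{11}N_1^2+g_{22}N_2^2+2\gamma_0N_1N_2<0 .\tag{23}
$$

For $g_{11}=g_{22}=g$, $N_1=N_2=N_0$ and $\gamma_0<0$, the two tests coincide. Ground states then exist exactly when

$$
-gN_0\le N_T<-(g+\gamma_0)N_0 .
$$

The table applies these results to the three parameter sets of Ref. [1].

| Set | $(g_{11},g_{22},\gamma_0)$ | Gaussian range [1] | Ground states exist exactly for | Collapse occurs exactly for |
|---|---|---|---|---|
| A, $N_1=N_2=N_0$ | $(-\frac12,-\frac12,-\frac12)$ | $2\pi<N_0<4\pi$ | $N_T<N_0\le2N_T$ | $N_0\ge2N_T$ |
| B, $N_1=1.4$ | $(1,1,-2\pi)$ | $1.033<N_2<20.91$ | $N_2>N_B$ | no value of $N_2$ |
| C, $N_1=0.8$ | $(-4,-\frac14,-\pi)$ | $3.468<N_2<25.13$ | $N_C<N_2\le4N_T\simeq23.40$ | $N_2\ge4N_T$ |

The last column gives the atom numbers at which some solution collapses. Equations (22) and (23) give $0.88<N_B<0.94$. Equation (22) and the Gaussian trial value give $1.81<N_C<3.47$.

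All three reference points of Ref. [1], namely $N_0=7.5$, $N_2=1.4$ and $N_2=4$, therefore have stable ground states. In set B the upper edge at $N_2\simeq20.9$ is an artefact of the ansatz, since solitons exist at arbitrarily large imbalance. In set C the Gaussian range extends into a region where the energy is unbounded below and collapse occurs.

Finally, for $\gamma_0<0$ the existence domain includes its whole edge $\theta=1$. To see this, let $\theta_1=1$ and let $u$ be a Townes soliton. The operator $-\frac12\nabla^2+\gamma_0|u|^2$ has a negative eigenvalue, as every attractive potential does in two dimensions [19]. Taking $v$ to be a small multiple of the eigenfunction gives $H_0<0$. On this edge, stable solitons and collapsing solutions therefore coexist at the same atom numbers. Theorem 2 also shows that data close to these solitons do not collapse even when they exceed the Townes number slightly.

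## VI. Conclusion

In the averaged two-dimensional system, management of the inter-species interaction removes the collapse driven by that interaction, however strong it is. It leaves the collapse threshold of each separate species exactly at its Townes value. Stable ground states fill the region between the collapse boundary of the unmanaged mixture and these single-species thresholds, and they exist nowhere else. These statements replace the unconditional no-collapse claim and the Gaussian existence boundaries of Ref. [1] by necessary and sufficient conditions.

The theorems concern the averaged system only, and do not address how long it approximates the time-dependent equations. Persistence of higher regularity, uniqueness of the ground state and stability of the collapsing solutions are also left open.
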